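# All thin layer limits of diffusion across a curved semi-permeable membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider diffusion in two layers of thickness of order $\varepsilon$ on the two sides of a closed curved membrane. The two permeability coefficients may be different and discontinuous, and may depend on $\varepsilon$ without any bound. We find all possible limits of the related semigroups as $\varepsilon\to0$. The limits are in one-to-one correspondence with an explicit set of stochastic matrix fields on the membrane, and the semigroups converge if and only if one matrix field, computed from a stationary problem, converges weakly. The familiar limit, in which permeabilities become jump intensities, is only one possibility: the side a particle takes may also depend on the direction of its motion. We also give a necessary and sufficient condition for convergence in the space of continuous functions. The proofs rest on a Gaussian estimate and a holomorphy estimate that are independent of both thickness and permeability.

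## 1. Introduction

Let a Brownian particle move in two thin layers separated by a semi-permeable membrane $M$. Suppose that the membrane is flat and that its permeabilities from below and from above are $\varepsilon\alpha$ and $\varepsilon\beta$, where $\varepsilon$ is the thickness. Bobrowski [4] proved that, as $\varepsilon\to0$, solutions of the diffusion equation converge to those of

$$
\partial_t\binom{u^-}{u^+}=\Delta\binom{u^-}{u^+}+\begin{pmatrix}-\alpha&\alpha\\ \beta&-\beta\end{pmatrix}\binom{u^-}{u^+}. \tag{1.1}
$$

Convergence holds in $L^2$ for fixed bounded $\alpha,\beta$, and in the supremum norm for constant $\alpha,\beta$. The case of a circle with constant coefficients is treated in [5]. These papers put forward the principle that transmission conditions turn into jump terms of the limit equation. They leave open how far this principle reaches, and when uniform convergence survives in general geometry.

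We answer both questions for closed smooth membranes and layers of variable, unequal thickness. No scaling of the permeabilities is assumed. We show that every sequence of thin layer problems has a convergent subsequence, and that the limit is governed by

$$
\Pi\,\partial_tu=2\operatorname{div}(\Pi\nabla u)-\Delta(\Pi u)+\Pi\mathcal Hu+(\Pi-I)u. \tag{1.2}
$$

Here $\mathcal H$ is a drift caused by the variable thickness, and $\Pi$ is a measurable field of $2\times2$ stochastic matrices on $M$. We determine exactly which fields occur. System (1.1) with constant coefficients corresponds to $\Pi$ being the resolvent, at $1$, of its intensity matrix. Other fields describe processes that cannot be written in terms of jump intensities.

Section 2 contains this classification, in $L^2$. Section 3 shows that the convergence is that of Feller semigroups if and only if the permeabilities satisfy a uniform Kato-type condition. In particular, this is so for bounded measurable coefficients on any closed smooth membrane.

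Thin layer approximation goes back to Hale and Raugel [14]. For symmetric problems, compactness and closure theorems come from $\Gamma$-convergence: see [9] for potentials, [8] for transmission conditions, and [2, 3] for periodic and random sieves between thin films. Dirichlet problems for elliptic systems in varying domains are studied in [11]. Gluing conditions of Kirchhoff type are derived in [17] from fast switching near an interface with a fixed intensity matrix, and skew Brownian motion is derived in [6] from large permeabilities.

Our problem differs in that its coupling term is neither symmetric nor bounded below uniformly. Thus $\Gamma$-convergence and the theorems on monotone forms used in [4] do not apply. We replace them by a Gaussian estimate valid for all permeabilities, and by a monotonicity property in the vertical variable. Describing a limit by a bounded function instead of a measure is an idea of Dal Maso and Toader [10], whose scalar equation reappears as (2.14) below. Other borrowed ideas are credited where they are used.

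The motivation in [4, 5] comes from cell biology, where membranes are closed, curved and inhomogeneous. This is the setting chosen here. We do not treat membranes with boundary, or the sticky and non-local conditions that [4] allows for constant coefficients.

## 2. Analysis in $L^2$

### 2.1. The model, seen through a magnifying glass

Let $M\subset\mathbb R^{d+1}$, $d\ge1$, be a smooth, compact, connected hypersurface without boundary, with unit normal $\mathbf n$. The symbols $\nabla,\operatorname{div},\Delta,dx$ refer to $M$. Fix smooth positive functions $h^\pm$ on $M$. For small $\varepsilon$ consider the heat equation in the layers

$$
\{x+z\mathbf n(x):\ x\in M,\ 0<\pm z<\varepsilon h^\pm(x)\},
$$

with Neumann conditions on the outer walls and with

$$
\partial_zu(x,0-)=\varepsilon h^-\alpha\,[u],\qquad \partial_zu(x,0+)=\varepsilon h^+\beta\,[u]. \tag{2.1}
$$

Here $[u]=u(\cdot,0+)-u(\cdot,0-)$, and $\alpha,\beta\in L^\infty(M)$ are non-negative. They may depend on $\varepsilon$ in any way, so the factors $\varepsilon h^\pm$ are only a normalization.

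On either side put $s=z/h^\pm(x)$, and transport the coordinate $x$ from $M$ along the gradient lines of $s$. These coordinates are orthogonal, so the Euclidean Laplacian becomes

$$
\mathcal Lu=\omega^{-1}\{\operatorname{div}(\omega\,\mathsf g\nabla u)+\partial_s(\omega k\,\partial_su)\}.
$$

The coefficients are smooth and positive on either side and do not depend on $\varepsilon$. At $s=0\pm$ we have $\mathsf g=I$, $k=h^{-2}$ and $\omega=h$, where $h$ stands for $h^\pm$.

The variable $\zeta=s/\varepsilon$ maps the layers onto $Q^-=M\times(-1,0)$ and $Q^+=M\times(0,1)$. Let $Q=Q^-\cup Q^+$, let $\overline Q$ be the disjoint union of the two closures, and let $1_\pm$ be the indicator of $Q^\pm$. We keep writing $\partial_s=\varepsilon^{-1}\partial_\zeta$, and put $D=(\nabla,\partial_s)$. A pair $(u^-,u^+)$ of functions on $M$ is identified with a function on $Q$ that does not depend on $\zeta$ in either layer. The projection $P$ onto pairs averages over $\zeta$ in each layer.

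With $dm=\omega\,dx\,d\zeta$, the generator $A$ is the operator in $L^2(Q,m)$ associated with the form

$$
\mathfrak a[u,v]=\int_Q(\mathsf g\nabla u\cdot\nabla\bar v+k\,\partial_su\,\partial_s\bar v)\,dm+\int_M[u]\{(\omega\beta\bar v)(x,0+)-(\omega\alpha\bar v)(x,0-)\}\,dx
$$

on $H^1(Q)$. We also need the *auxiliary generator* $A^0$, obtained by taking $\omega\equiv1$, $\mathsf g\equiv I$, $k\equiv h^{-2}$. It acts as $\Delta+h^{-2}\partial_s^2$, with the same boundary and transmission conditions.

By the trace inequality both forms are closed and sectorial after a shift. Both semigroups are positive by the Beurling–Deny criterion [19], and they preserve constants. Hence they are contractive in $L^\infty$.

For fixed $\varepsilon,\alpha,\beta$ they are also bounded in $L^1$, locally in time. Indeed, for $\varphi=1+(1-|\zeta|)^N$ with $N$ large, integration by parts gives $\mathfrak a[u,\varphi]\ge-C'\int u\,dm$ for all $u\ge0$, with $C'$ depending on these data.

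Call $v$ *neutral* if it is smooth on $\overline Q$, $[v]=0$, and $\partial_sv=0$ on the membrane and on the walls. Neutral functions belong to the domains of $A$ and $A^0$, whatever $\alpha$ and $\beta$ are.

### 2.2. The main result; the limit master equation

For $\sigma\in\{-,+\}$ let $\rho^\sigma=(1-A^{0*})^{-1}1_\sigma$. The *crossing matrix* of the data $(\varepsilon,\alpha,\beta)$ has entries $\Pi^{\sigma\sigma'}=(P\rho^\sigma)^{\sigma'}$. Equivalently,

$$
\int_M\Pi^{\sigma\sigma'}f\,dx=\int_{Q^\sigma}(1-A^0)^{-1}(f1_{\sigma'})\,dx\,d\zeta,\qquad f\in L^2(M). \tag{2.2}
$$

Since $A^0$ acts as $\Delta$ on functions of $x$ alone, the rows of $\Pi$ sum to $1$. We write

$$
\Pi=\begin{pmatrix}1-a&a\\ b&1-b\end{pmatrix},\qquad \phi=\det\Pi=1-a-b .
$$

Thus $a(x)$ is the probability that an auxiliary particle, started uniformly in the lower layer and found over $x$ at an exponential time, is then in the upper layer.

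For a bounded scalar or matrix field $c$ and for $v\in H^1$, define the distribution

$$
W(c,v)=2\operatorname{div}(c\nabla v)-\Delta(cv).
$$

For smooth $c$ this is $c\Delta v-(\Delta c)v$. A measurable field $\Pi$ of the above form is called **admissible** if

$$
a,b,\phi\ge0,\quad\phi\in H^1(M),\quad \nu_a:=a+W(a,\phi)\ge0,\quad\nu_b:=b+W(b,\phi)\ge0. \tag{2.3}
$$

Put $(\mathcal Hu)^\pm=\nabla\log h^\pm\cdot\nabla u^\pm$. We understand (1.2), with initial value $f$, through its Laplace transform:

$$
\Pi(\lambda u-f)=W(\Pi,u)+\Pi\mathcal Hu+(\Pi-I)u. \tag{2.4}
$$

Given $\varepsilon_n\to0$ and arbitrary non-negative $\alpha_n,\beta_n\in L^\infty(M)$, we denote by $A_n$, $A_n^0$, $\Pi_n$ the corresponding objects, and put $T_n(t)=e^{tA_n}$.

**Theorem 2.1.**

(a) *Let $\Pi$ be admissible. For large $\lambda$ and every $f\in L^2(M)^2$, equation (2.4) has a unique solution $u\in H^1(M)^2$. It equals $\int_0^\infty e^{-\lambda t}S_\Pi(t)f\,dt$, where $(S_\Pi(t))_{t>0}$ is a bounded, positive semigroup that preserves constants and is strongly continuous for $t>0$. Different $\Pi$ give different semigroups.*

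(b) *The operators $T_n(t)$ converge strongly in $L^2(Q)$ for all $t>0$ if and only if $\Pi_n$ converges weak\* in $L^\infty$. The limit $\Pi$ is then admissible, and*

$$
\lim_{n\to\infty}T_n(t)f=S_\Pi(t)Pf,\qquad f\in L^2(Q), \tag{2.5}
$$

*uniformly for $t$ in compact subsets of $(0,\infty)$. In particular, every sequence $(T_n)$ has a convergent subsequence.*

(c) *For every admissible $\Pi$ and every sequence $\varepsilon_n\to0$ there are $\alpha_n,\beta_n$ for which (2.5) holds.*

If $\Pi$ is smooth and $\phi>0$, multiplying (1.2) by $\Pi^{-1}$ gives (1.1) with the added drift $\mathcal Hu$, and with $\alpha=\nu_a/\phi$, $\beta=\nu_b/\phi$. So (2.3) is a weak way of saying that the intensities are non-negative. Three examples show the range of the theorem.

*Bounded coefficients.* If $\alpha_n\to\alpha$ and $\beta_n\to\beta$ weak\* in $L^\infty$, the limit is (1.1) with the drift $\mathcal Hu$; see Section 2.6.

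*Fast exchange.* For any measurable $\theta:M\to[0,1]$, the choice $a=\theta$, $b=1-\theta$ is admissible. Then $u^+=u^-=u$, the initial value is $\theta f^++(1-\theta)f^-$, and

$$
\partial_tu=\Delta u+\{\theta\nabla\log h^++(1-\theta)\nabla\log h^-\}\cdot\nabla u .
$$

The drift need not be a gradient.

This limit, with $\theta=\alpha/(\alpha+\beta)$, arises for permeabilities that do not shrink with the layers: $\alpha_n=\alpha/\varepsilon_n$ and $\beta_n=\beta/\varepsilon_n$, where $\alpha,\beta$ are smooth and $\alpha+\beta>0$. Indeed, for $\psi\in C^\infty(M)$ the function

$$
v_n=\psi\{1_++\varepsilon_nh^2(\beta1_++\alpha1_-)(\zeta-\zeta|\zeta|/2)\}
$$

belongs to the domain of $A^0_n$, and $\varepsilon_n(1-A_n^0)v_n\to\psi(\beta1_+-\alpha1_-)$ uniformly. Integrating against $\rho_n^\sigma$ gives $\beta\Pi^{\sigma+}=\alpha\Pi^{\sigma-}$ in the limit.

*A sorting point.* Let $M$ be a circle of length $L$, let $h^\pm$ be constant, and fix $\theta_1,\theta_2\in[0,1]$. Let $a$ and $b$ solve $y''=y$ on $(0,L)$, with end values $\theta_1,\theta_2$ and $1-\theta_1,1-\theta_2$, respectively. Then $\nu_a$ and $\nu_b$ are non-negative point masses at $0$, so $\Pi$ is admissible.

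Away from $0$, (1.2) is the uncoupled heat equation. At $0$ it says that $u^+=u^-$ and

$$
\theta_1\partial_xu^+(0+)+(1-\theta_1)\partial_xu^-(0+)=\theta_2\partial_xu^+(0-)+(1-\theta_2)\partial_xu^-(0-).
$$

For $\theta_1=1$, $\theta_2=0$, a particle leaves $0$ on the upper side whenever it goes right, and on the lower side whenever it goes left. Jump intensities at $0$ cannot express this: even infinite ones, taken in a fixed ratio, give only $\theta_1=\theta_2$.

The rest of Section 2 is the proof of Theorem 2.1. The positive constants $C,c$ may change from line to line, but never depend on $\varepsilon,\alpha,\beta$.

### 2.3. A building block: estimates independent of the membrane

In this subsection $T(t)$ denotes either $e^{tA}$ or $e^{tA^0}$, and $\mathcal L,m$ are the corresponding operator and measure. For $\xi=(x,s)$ and $\eta=(y,s')$ put

$$
\mathsf d(\xi,\eta)=\operatorname{dist}(x,y)+\big||s|-|s'|\big|,\qquad V(r)=\min(r,1)^d\min(r/\varepsilon,1),
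$$

and let $\Gamma_t(\xi,\eta)=V(\sqrt t)^{-1}\exp(-c\,\mathsf d(\xi,\eta)^2/t)$. A ball of radius $r$ has measure comparable to $V(r)$, so $\int\Gamma_t(\xi,\cdot)\,dm\le C$.

**Proposition 2.2.** *The operator $T(t)$ has a kernel $p(t,\xi,\eta)\le C\,\Gamma_t(\xi,\eta)$, $t>0$. In particular, $\|T(t)\|_{L^p\to L^p}\le C$ for $1\le p\le\infty$.*

*Proof.* We combine Davies' exponential weights [12] with a neutral barrier.

*Step 1: the barrier.* Fix $x_0\in M$, and put $\eta_0=(x_0,0+)$ and $k_0=h^\pm(x_0)^{-2}$ on $Q^\pm$. Let $q_\tau$, $0<\tau\le1$, be the heat kernel of $M$ with pole $x_0$. We use the standard bounds

$$
|\nabla^jq_\tau|\le C\tau^{-(d+j)/2}e^{-c\operatorname{dist}(\cdot,x_0)^2/\tau},\qquad j\le2,
$$

and $q_\tau\ge c\tau^{-d/2}$ within distance $\sqrt\tau$ of $x_0$.

Take a smooth even cutoff $\chi\ge0$, supported in $(-1,1)$ and equal to $1$ on $[-\frac14,\frac14]$. Put

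$$
Y=\chi(s/\varepsilon)\,\chi(\tau/\varepsilon^2)\,\varepsilon\tau^{-1/2}e^{-s^2/(4k_0\tau)} .
$$

The function $(\partial_\tau-k_0\partial_s^2)Y$ vanishes for $\tau>\varepsilon^2$. For $\tau\le\varepsilon^2$ it comes only from the cutoffs, and is bounded in modulus by $C\varepsilon^{-2}e^{-c_0\varepsilon^2/\tau}$. Hence, for $\Theta=C_0e^{-c_0\varepsilon^2/\tau}$ with $C_0$ large, the function

$$
v_\tau=q_\tau\,(Y+\Theta)
$$

is neutral and satisfies $(\partial_\tau-\Delta-k_0\partial_s^2)v_\tau\ge0$.

Since $|s|\le\varepsilon$, we have $|D^jv_\tau|\le C\tau^{-j/2}\Gamma_\tau(\eta_0,\cdot)$ for $j\le2$. The second-order coefficients of $\mathcal L-\Delta-k_0\partial_s^2$ are $O(\mathsf d(\eta_0,\cdot))$, and the first-order ones are bounded. Therefore

$$
0\le v_\tau\le C\,\Gamma_\tau(\eta_0,\cdot),\qquad(\mathcal L-\partial_\tau)v_\tau\le C\tau^{-1/2}\Gamma_\tau(\eta_0,\cdot). \tag{2.6}
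$$

Moreover, for $r\le\varepsilon/2$,

$$
v_{r^2}\ge c/V(r)\quad\text{where }\operatorname{dist}(x,x_0)\le r,\ |s|\le3r. \tag{2.7}
$$

This comes from $Y$ if $r\le\varepsilon/12$, and from $\Theta$ otherwise.

*Step 2: weights.* Fix $\xi$ and $\ell\in(0,1]$. Extend $\mathsf d(\xi,\cdot)/\ell$ to a $2\varepsilon$-periodic function of $s$, and mollify it symmetrically at scale $\ell$. This gives a neutral $\psi$ with

$$
|\psi-\mathsf d(\xi,\cdot)/\ell|\le C,\qquad |D^j\psi|\le C\ell^{-j}\quad(j=1,2).
$$

Let $\rho(t)=T(t)^*\rho_0$, where $\rho_0\ge0$ is bounded and $\int e^\psi\rho_0\,dm=1$. Since $e^\psi$ is neutral and $\mathcal Le^\psi\le C\ell^{-2}e^\psi$,

$$
\int e^\psi\rho(t)\,dm\le e^{Ct/\ell^2}. \tag{2.8}
$$

For a small $t_1\le1$, to be chosen, let

$$
K=\sup\{V(\sqrt t)\,\|e^\psi\rho(t)\|_\infty:\ 0<t\le\min(t_1,\ell^2)\}.
$$

By the $L^1$ bound of Section 2.1, $K$ is finite. We claim that $K\le C$.

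*Step 3: absorption.* Fix such a $t$ and a point $\eta=(x_0,s_0)\in Q$. Let $r=\frac12\min(|s_0|,\sqrt t)$, and let $B$ be the part of the layer within distance $r$ of $\eta$ in the variables $(x,s)$. This set stays away from the membrane, and $\rho$ may be reflected evenly across the outer wall.

By Moser's mean value inequality [20], a non-negative solution of a uniformly parabolic equation in divergence form is bounded by a constant times its mean over a backward cylinder. Thus

$$
\rho(t,\eta)\le CV(r)^{-1}\sup_{t-r^2\le t'\le t}\int_B\rho(t')\,dm .
$$

If $|s_0|\ge\sqrt t$, then (2.8) gives $V(\sqrt t)e^{\psi(\eta)}\rho(t,\eta)\le C$.

If $|s_0|<\sqrt t$, then by (2.7) we have $\rho(t,\eta)\le C\sup_{t'}\int\rho(t')v_{r^2}\,dm$. Differentiate $\int\rho(t'')v_{t'-t''+r^2}\,dm$ with respect to $t''\in[t/2,t']$. As the barrier is neutral, (2.6) yields

$$
\int\rho(t')v_{r^2}\,dm\le C\int\rho(t/2)\Gamma_{\tau_0}(\eta_0,\cdot)\,dm+C\int_{r^2}^{\tau_0}\tau^{-1/2}\int\rho(t'+r^2-\tau)\Gamma_\tau(\eta_0,\cdot)\,dm\,d\tau,
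$$

where $\tau_0=t'-t/2+r^2\in[t/4,t]$.

For $\tau\le t\le\ell^2$ we have $e^{-\psi}\Gamma_\tau(\eta_0,\cdot)\le Ce^{-\psi(\eta)}\Gamma_\tau(\eta_0,\cdot)$, with a smaller $c$ on the right. Use (2.8) in the first term and the definition of $K$ in the second. This gives

$$
V(\sqrt t)e^{\psi(\eta)}\rho(t,\eta)\le C+C\sqrt{t_1}\,K .
$$

Choosing $t_1$ with $C\sqrt{t_1}\le\frac12$ proves the claim.

*Step 4: conclusion.* Let $\ell\le\sqrt t\le1$. Apply (2.8) up to time $t-t_1\ell^2$, and the claim on the remaining interval. We obtain a kernel satisfying

$$
p(t,\xi,\eta)\le CV(\ell)^{-1}\exp\big(C_1t/\ell^2-\mathsf d(\xi,\eta)/\ell\big).
$$

The choice $\ell=\min(\sqrt t,\,2C_1t/\mathsf d)$ gives the estimate for $t\le1$. For $t>1$, the semigroup property and $T(t)1=1$ give $p\le C$. ∎

For bounded $f$ and $\operatorname{Re}\lambda>0$, the resolvent applied to $f$ is bounded and solves in each layer a Neumann problem with bounded data. It is therefore continuous on $\overline Q$ [18]. By holomorphy in $L^2$ and Proposition 2.2, so is $T(t)f$ for $f\in L^2$ and $t>0$. Thus $p(t,\xi,\cdot)$ is defined, and obeys the Gaussian bound, for every $\xi\in\overline Q$.

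The forms are not uniformly sectorial. Nevertheless the semigroups are uniformly holomorphic. The argument is in the spirit of the Kato–Beurling criterion (see [13]).

**Proposition 2.3.** *We have $\|\frac{d}{dt}T(t)\|_{L^\infty\to L^\infty}\le C/t$ for $t>0$.*

*Proof.* By the usual contour integral, it suffices to prove $|\lambda|\,\|u\|_\infty\le C\|f\|_\infty$ for

$$
u=\int_0^\infty e^{-\lambda t}T(t)f\,dt,\qquad \lambda=\lambda_1+i\lambda_2,\quad\lambda_1>0 .
$$

Contractivity gives $\lambda_1\|u\|_\infty\le\|f\|_\infty$. So let $\lambda_2\ne0$, normalize $u(\xi)=\|u\|_\infty=1$, and put $\delta=\|f\|_\infty/|\lambda_2|$. We must bound $\delta$ from below, and may assume $\delta<1$.

For $t\le1/|\lambda_2|$ we have $\|u-e^{-\lambda t}T(t)u\|_\infty\le t\|f\|_\infty\le\delta$. Taking real parts at $\xi$ gives

$$
\int p(t,\xi,\cdot)\,|u-e^{i\lambda_2t}|^2\,dm\le2\delta .
$$

Put $t_j=(N+j)/(2N|\lambda_2|)$ for $j=1,\dots,N$. The sets $E_j=\{|u-e^{i\lambda_2t_j}|<1/(8N)\}$ are disjoint. If $\delta\le(16N)^{-2}$, Chebyshev's inequality gives $\int_{E_j}p(t_j,\xi,\cdot)\,dm\ge\frac12$. Hence

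$$
\frac N2\le\int\max_jp(t_j,\xi,\cdot)\,dm\le C\int\Gamma_{1/|\lambda_2|}(\xi,\cdot)\,dm\le C .
$$

This is false for a fixed large $N$. Therefore $\delta>(16N)^{-2}$. ∎

### 2.4. The auxiliary problem: a limit theorem

**Lemma 2.4.** *The semigroup $e^{tA^0}$ preserves the functions that are non-decreasing in $\zeta$ on $(-1,0)\cup(0,1)$.*

*Proof.* The form of $A^0$ is the sum of a horizontal and a vertical form, both closed and sectorial after a shift. By [15, Addendum], the semigroup of such a sum is the strong limit of the Trotter products. The horizontal semigroup $e^{t\Delta}$ preserves the closed cone in question. So it suffices to check the vertical resolvent for fixed $x$.

Let $\kappa^\pm=(\varepsilon h^\pm(x))^{-2}$. Suppose that $\lambda u-\kappa^\pm u''=f$, with $f$ non-decreasing and smooth on both closed intervals. Then $v=u'$ satisfies

$$
\lambda v-\kappa^\pm v''\ge0,\qquad v(\pm1)=0,\qquad \kappa^+v(0+)=\beta[u],\qquad\kappa^-v(0-)=\alpha[u].
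$$

If $[u]<0$, the minimum principle shows that on each interval $v$ attains its minimum at the membrane. Then

$$
\lambda[u]=[f]+\kappa^+v'(0+)-\kappa^-v'(0-)\ge0,
$$

a contradiction. So $[u]\ge0$, and the minimum principle gives $v\ge0$. ∎

Write $G_\lambda=(\lambda-\Delta)^{-1}$. Integrals over $Q$ with no measure indicated are taken with respect to $dx\,d\zeta$.

**Lemma 2.5.** *Let $F$ be a bounded pair, $\lambda>0$, and $u_n=(\lambda-A_n^0)^{-1}F$. Along a subsequence, $u_n$ converges weakly in $H^1(Q)$ and strongly in $L^2(Q)$ to a pair $u\in H^1(M)^2$, and $\|D(u_n-u)\|_{L^1(Q)}\to0$.*

*Proof.* First let $F=f1_+$ with $f\ge0$. Then $0\le u_n\le G_\lambda f$, and $[u_n]\ge0$ by Lemma 2.4. Testing the equation with $1_+$ and with $1_-$ gives

$$
\int_M\beta_n[u_n]\le\int_Mf,\qquad\int_M\alpha_n[u_n]=\lambda\int_{Q^-}u_n\le\int_Mf .
$$

A general $F$ equals $(F^-,F^-)+[F]1_+$, and the first summand produces no jump. Hence

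$$
\|(\alpha_n+\beta_n)[u_n]\|_{L^1(M)}\le2\|[F]\|_{L^1(M)}. \tag{2.9}
$$

Testing with the bounded function $u_n$ now shows that $Du_n$ is bounded in $L^2$. This gives the first assertion.

For the second we use the truncation argument of Boccardo and Murat [7]. Let $\theta_n$ be $u_n-u$ truncated at the levels $\pm\delta$. Test the equation with $\theta_n$, and use (2.9) and the weak convergence $\theta_n\to0$ in $H^1$. We find

$$
\limsup_n\int_{\{|u_n-u|<\delta\}}|D(u_n-u)|^2\le C(F)\,\delta .
$$

The measure of the complementary set tends to $0$, and $D(u_n-u)$ is bounded in $L^2$. So $\limsup_n\|D(u_n-u)\|_1\le C(F)\sqrt\delta$ for every $\delta>0$. ∎

**Proposition 2.6.** *Suppose that $\Pi_n\to\Pi$ weak\*. Then $\Pi$ is admissible. For $\lambda>0$ and $F\in L^2(M)^2$, the functions $(\lambda-A_n^0)^{-1}F$ converge in $L^2(Q)$ to a pair $R_\lambda F$. The operators $R_\lambda$ form a pseudo-resolvent, and*

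$$
\|\nabla R_\lambda F\|_2\le C\lambda^{-1/2}\|F\|_2 . \tag{2.10}
$$

*The pair $u=R_1F$ is the unique solution in $H^1(M)^2$ of*

$$
u-W(\Pi,u)=\Pi F. \tag{2.11}
$$

*Proof.* By Lemma 2.5, Proposition 2.2 and the resolvent identity, there is a subsequence along which the limits $R_\lambda F$ exist for all $\lambda$ and $F$. They form a pseudo-resolvent with $R_\lambda(f,f)=(G_\lambda f,G_\lambda f)$. A pseudo-resolvent on $(0,\infty)$ is determined by $R_1$. So the whole sequence will converge once the last assertion is proved. Passing to the limit in (2.2) gives

$$
\int_M\Pi^{\sigma\sigma'}f=\int_M(R_1(f1_{\sigma'}))^\sigma . \tag{2.12}
$$

*Step 1: the gradient bound.* Let $f\ge0$ be bounded and $u=R_\lambda(f1_+)$. Testing with $\psi1_\pm$, $\psi\in C^\infty(M)$, and using Lemma 2.4, we obtain

$$
0\le u^-\le u^+\le G_\lambda f,\qquad(\lambda-\Delta)u^-\ge0,\qquad f-(\lambda-\Delta)u^+\ge0. \tag{2.13}
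$$

The last two distributions are the limits of $\alpha_n[u_n]$ and $\beta_n[u_n]$.

Each of the functions $y=u^-$ and $y=G_\lambda f-u^+$ thus satisfies $(\lambda-\Delta)y\ge0$ and $y\le G_\lambda f$. For the energy $\mathcal E(y)=\int(|\nabla y|^2+\lambda y^2)$ this implies

$$
\mathcal E(y)\le\mathcal E(y,G_\lambda f),\qquad\text{so}\qquad \mathcal E(y)\le\mathcal E(G_\lambda f)\le\|f\|_2^2/\lambda .
$$

Now (2.10) follows by linearity and density.

*Step 2: the equation.* Let $F$ be bounded, $u_n=(1-A_n^0)^{-1}F$, and $\psi\in C^\infty(M)$. The transmission conditions act pointwise in $x$, so $\psi u_n$ belongs to the domain of $A_n^0$. Pairing $(1-A_n^0)(\psi u_n)$ with $\rho_n^\sigma$ gives

$$
\int_Q\rho_n^\sigma\,(\psi F-2\nabla\psi\cdot\nabla u_n-u_n\Delta\psi)=\int_{Q^\sigma}\psi u_n .
$$

By Proposition 2.2, $\rho_n^\sigma$ is bounded in $L^\infty$. By Lemma 2.5, the bracket converges in $L^1$ to a pair. The limit identity is (2.11), and it extends to $F\in L^2$ by (2.10).

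With $w=[u]$, the two rows of (2.11) read

$$
(1-\Delta)u^-=F^-+a[F]+W(a,w),\qquad(1-\Delta)u^+=F^+-b[F]-W(b,w).
$$

Their difference is

$$
w-W(\phi,w)=\phi\,[F]. \tag{2.14}
$$

*Step 3: regularity of $\phi$.* The operators $Z_\lambda f=[R_\lambda(f1_+)]$ form a pseudo-resolvent, since $R_\lambda$ preserves pairs with equal components. By (2.13), $0\le Z_\lambda\le G_\lambda$. By (2.12), $\int\phi f=\int Z_1f$, so $\phi\ge0$. For smooth $\psi\ge0$,

$$
\lambda Z_1(\psi-\lambda G_{\lambda+1}\psi)\le\lambda Z_1(\psi-\lambda Z_{\lambda+1}\psi)=\lambda Z_{\lambda+1}\psi\le\lambda G_{\lambda+1}\psi .
$$

Integrating and letting $\lambda\to\infty$ gives $\int\phi\,(1-\Delta)\psi\le\int\psi$. In particular, $-\Delta\phi\le1$.

The function $\phi_t=e^{t\Delta}\phi$ takes values in $[0,1]$ and satisfies $-\Delta\phi_t\le1$. Multiply this by $w^2\phi_t$, with $w$ smooth, integrate, and let $t\to0$. We obtain $\phi\in H^1$ and

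$$
\int w^2|\nabla\phi|^2\le2\int w^2+4\int|\nabla w|^2 .
$$

Consequently, for every $w\in H^1$ we have $W(\phi,w)=\operatorname{div}X$ with $X=\phi\nabla w-w\nabla\phi\in L^2$.

*Step 4: uniqueness and admissibility.* Suppose that $w=W(\phi,w)$. Test this with $w/r$, where $r=(w^2+\phi^2+\delta^2)^{1/2}$. Since $\nabla(w/r)=(\phi X+\delta^2\nabla w)/r^3$, we get

$$
\int\frac{w^2}{r}\le\int\frac{\delta^2|X|\,|\nabla w|}{r^3}.
$$

The last integrand is at most $(|\nabla w|+|\nabla\phi|)|\nabla w|$, and it tends to $0$ pointwise as $\delta\to0$. Hence $w=0$. So the solution of (2.14) is unique, and the two rows then determine $u^\pm$.

Finally take $F=1_+$. As $W(\phi,\phi)=0$, the solution of (2.14) is $w=\phi$. The two rows become $(1-\Delta)u^-=\nu_a$ and $1-(1-\Delta)u^+=\nu_b$. Both are non-negative by (2.13). ∎

### 2.5. The curved layers: convergence as $\varepsilon\to0$

Assume again that $\Pi_n\to\Pi$. By (2.10), for large $\lambda$ we may define

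$$
\mathcal R_\lambda=R_\lambda(I-\mathcal HR_\lambda)^{-1}\quad\text{on }L^2(M)^2 .
$$

For $u\in H^1(M)^2$, the equality $u=\mathcal R_\lambda f$ is equivalent to $u=R_\lambda(f+\mathcal Hu)$. This in turn is equivalent to $u=R_1(f+\mathcal Hu+(1-\lambda)u)$. By (2.11), $\mathcal R_\lambda f$ is therefore the unique solution of (2.4).

**Proposition 2.7.** *For large $\lambda$ and $f\in L^2(Q)$, we have $(\lambda-A_n)^{-1}f\to\mathcal R_\lambda Pf$ in $L^1(Q)$.*

*Proof.* The resolvents are uniformly bounded in $L^1$, so we may work with dense sets of $f$. In this proof constants may depend on $\lambda$.

Let $f\in C_c^\infty(Q)$ and $Pf=0$. Then $f=-h^{-2}\partial_\zeta^2\varphi$ for a neutral $\varphi$ that is independent of $n$. Since $\varepsilon_n^2(\lambda-A_n)\varphi=f+O(\varepsilon_n)$ uniformly, we have $(\lambda-A_n)^{-1}f\to0$. It remains to treat pairs.

Let $F$ be a bounded pair, $u_n=(\lambda-A_n^0)^{-1}F$, and $u=R_\lambda F$. For $\|g\|_\infty\le1$ put $\rho=(\lambda-A_n^*)^{-1}g$. Proposition 2.2 gives $|\rho|\le C$. Apply the interior gradient estimate for equations with Lipschitz coefficients on balls of radius $|s|/2$, after reflection across the wall. It gives

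$$
|s|\,|D\rho|\le C. \tag{2.15}
$$

Test the equation for $\rho$ with $u_n$, and the equation for $u_n$ with $h\rho$. The membrane terms are identical, because $\omega=h$ there. Subtracting, we obtain

$$
\begin{aligned}
\int_Qu_ng\,dm={}&\int_Q(F-\nabla\log h\cdot\nabla u_n)\rho h+\lambda\int_Q(\omega-h)u_n\rho\\
&+\int_Q(\omega\mathsf g-hI)\nabla u_n\cdot\nabla\rho+\int_Q(\omega k-h^{-1})\partial_su_n\,\partial_s\rho .
\end{aligned}
$$

The three coefficient differences are $O(|s|)$. By (2.15) and Lemma 2.5, replacing $u_n$ by $u$ in the second line causes an error $o(1)$. The last integral then vanishes.

In the integral before it, replace $u$ by a smooth pair $\tilde u$, at the cost $C\|\nabla(u-\tilde u)\|_1$. Integration by parts in $x$ bounds what is left by $C\varepsilon_n\|\tilde u\|_{C^2}$. Hence, uniformly in $g$,

$$
\int_Qu_ng\,dm=\int_Q(F-\mathcal Hu)\rho\,dm+o(1).
$$

This says that $(\lambda-A_n)^{-1}(I-\mathcal HR_\lambda)F\to R_\lambda F$ in $L^1$. The pairs $(I-\mathcal HR_\lambda)F$, with $F$ bounded, are dense in $L^2(M)^2$. ∎

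### 2.6. Every admissible matrix occurs

Suppose first that $\alpha_n\to\alpha$ and $\beta_n\to\beta$ weak\* in $L^\infty$. In Lemma 2.5 the jumps $[u_n]$ converge in $L^2(M)$, by compactness of the trace. So $R_\lambda$ is the resolvent of (1.1), and $\mathcal R_\lambda$ is the resolvent of (1.1) with the drift $\mathcal H$. By (2.12), $\Pi_n$ converges to the matrix $\Pi[\alpha,\beta]$ with entries

$$
a=(1-\Delta+\alpha+\beta)^{-1}\alpha,\qquad b=(1-\Delta+\alpha+\beta)^{-1}\beta. \tag{2.16}
$$

This verifies the first example of Section 2.2. To reach all other matrices we need a rigidity property.

**Lemma 2.8.** *Let $\phi\in H^1(M)$ satisfy $0\le\phi\le1$ and $-\Delta\phi\le1$. Fix $\delta>0$ and put $U_N=N1_{\{\phi<\delta\}}$. If $|e_N|\le1$ and*

$$
e_N+W(e_N,\phi)+U_N\phi\,e_N=0, \tag{2.17}
$$

*then $e_N\to0$ in measure as $N\to\infty$.*

*Proof.* Write $e=e_N$. By (2.17), $\Delta(e\phi)\in H^{-1}$, so $e\phi\in H^1$.

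Fix $\delta'\in(0,\delta/2)$. Let $\chi$ be smooth, zero on $[0,\delta']$, positive beyond $\delta'$, and equal to $1$ on $[2\delta',\infty)$. The function $q=e\phi/\max(\phi,\delta')^2$ belongs to $H^1\cap L^\infty$. On $\{\phi>\delta'\}$ we have $\nabla(e\phi)-2e\nabla\phi=\phi^2\nabla q$. Testing (2.17) with $\chi(\phi)^2q$ and completing the square gives

$$
\int(\phi^{-1}+U_N)\,\chi(\phi)^2e^2\le\int e^2\chi'(\phi)^2|\nabla\phi|^2 .
$$

The right side is bounded, so $e_N\to0$ in measure on $\{\delta'<\phi<\delta\}$. But then the right side tends to $0$, and $e_N\to0$ in measure on $\{\phi>\delta'\}$. Since $\delta'$ is arbitrary, this settles the set $\{\phi>0\}$.

Next we show that $e=0$ a.e. on $\{\phi=0\}$. Let $x$ be a density point of this set and a Lebesgue point of $e$. Let $\mu(r)$ be the essential supremum of $\phi$ on the ball $B_r$ centred at $x$.

The mean value inequality for subsolutions gives $\mu(r)\le o(1)\mu(2r)+Cr^2$, whence $\mu(r)=O(r^2)$. By Caccioppoli's inequality, the mean of $|\nabla\phi|^2$ over $B_r$ is also $O(r^2)$. Both $\phi$ and $\nabla\phi$ vanish a.e. on a portion $1-o(1)$ of $B_r$. So the mean of $\phi$ is $o(r^2)$, and that of $|\nabla\phi|$ is $o(r)$. Testing (2.17) with a normalized bump supported in $B_r$, and letting $r\to0$, gives $e(x)=0$. ∎

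**Proposition 2.9.** *For every admissible $\Pi$ and every sequence $\varepsilon_n\to0$ there are $\alpha_n,\beta_n$ with $\Pi_n\to\Pi$ weak\*.*

*Proof.* Bounded subsets of $L^\infty$ are weak\* metrizable. So the matrices that can be reached along the given sequence form a weak\* closed set $\mathcal P$. It contains all the matrices $\Pi[\alpha,\beta]$.

Let $\Pi$ be admissible. Since $\nu_a+\nu_b=1-\phi+\Delta\phi\ge0$, Lemma 2.8 applies to $\phi$. Put

$$
J_j=(1-1/j)e^{\Delta/j},\qquad\phi_j=J_j\phi+1/j,\qquad\tilde\alpha_j=J_j\nu_a/\phi_j,\qquad\tilde\beta_j=J_j\nu_b/\phi_j .
$$

These functions are smooth and non-negative, $\phi_j\to\phi$ in $H^1$, and

$$
(1-\Delta+\tilde\alpha_j+\tilde\beta_j)\phi_j=1. \tag{2.18}
$$

This mollification alone may forget directional information, as at a sorting point. We restore it by adding fast exchange where $\phi$ is small. With $U=U_N$, consider

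$$
\Pi[\tilde\alpha_j+Ua,\ \tilde\beta_j+U(1-a)]\in\mathcal P .
$$

Let $L_j=1-\Delta+\tilde\alpha_j+\tilde\beta_j+U$. By (2.16), the off-diagonal entries of this matrix are $a_j$ and $b_j+L_j^{-1}(U\phi)$, where

$$
a_j=L_j^{-1}(\tilde\alpha_j+Ua),\qquad b_j=L_j^{-1}(\tilde\beta_j+Ub).
$$

The maximum principle gives $0\le a_j,b_j\le1$ and $0\le L_j^{-1}(U\phi)\le\delta$.

Multiply the equation for $a_j$ by $\phi_j$ and use (2.18). This yields

$$
a_j+W(a_j,\phi_j)+U\phi_j(a_j-a)=J_j\nu_a .
$$

Hence any weak\* limit point of $a_j-a$ solves (2.17). The same holds for $b_j-b$.

So $\mathcal P$ contains a matrix with entries $a+e_N$ and $b+e_N'+O(\delta)$, where $e_N$ and $e_N'$ solve (2.17). Let $N\to\infty$, using Lemma 2.8, and then let $\delta\to0$. We conclude that $\Pi\in\mathcal P$. ∎

*Proof of Theorem 2.1.* Suppose that $\Pi_n\to\Pi$, and let $f$ be bounded. By Proposition 2.7, the Laplace transforms of the uniformly bounded functions $t\mapsto T_n(t)f\in L^1(Q)$ converge for all large $\lambda$. The corresponding exponentials span a dense subspace of $L^1(0,\infty)$. So the averages of $T_n(t)f$ over every time interval converge.

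By Proposition 2.3, $T_n(t)f$ itself then converges, locally uniformly in $t>0$. The convergence holds in $L^2$ by boundedness, and extends to all $f\in L^2$ by Proposition 2.2.

The limit is a bounded positive semigroup that preserves constants. Its Laplace transform is $\mathcal R_\lambda P$, so it has the form $S_\Pi(t)P$. Together with Propositions 2.6 and 2.9, this proves (c), the sufficiency in (b), and the existence and uniqueness in (a).

The semigroup $S_\Pi$ determines $\mathcal R_\lambda$, and hence $R_\lambda=\mathcal R_\lambda(I+\mathcal H\mathcal R_\lambda)^{-1}$. It therefore determines $R_1$ and, by (2.12), $\Pi$. This completes (a).

Finally, $(\Pi_n)$ is weak\* relatively compact. If $T_n$ converges, all limit points of $(\Pi_n)$ give the same semigroup, and so they coincide. ∎

## 3. Analysis in $C$

### 3.1. The main result

The limits of Section 2 need not be Feller semigroups on two copies of $M$, because a particle may change sides instantly. We now determine when the convergence is uniform. Let $V_n$ be the function $V$ for $\varepsilon=\varepsilon_n$, and put

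$$
K_n(t)=\sup_{x\in M}\int_0^t\int_M\frac{e^{-\operatorname{dist}(x,y)^2/\tau}}{V_n(\sqrt\tau)}\,(\alpha_n+\beta_n)(y)\,dy\,d\tau .
$$

The condition below is a thin layer version of the Kato class condition of [1].

**Theorem 3.1.** *Each $T_n$ is a conservative Feller semigroup in $C(\overline Q)$. Suppose that $\Pi_n\to\Pi$ weak\*. Then the following are equivalent.*

(i) *For every $f\in C(M)^2$, $T_n(t)f$ converges in $C(\overline Q)$, uniformly in $t\in[0,1]$.*

(ii) $\displaystyle\lim_{t\to0}\limsup_{n\to\infty}K_n(t)=0$.

*If they hold, then $S_\Pi$ is a conservative Feller semigroup in $C(M)^2$, and the convergence in (2.5) is uniform on $\overline Q$. Moreover, the Laplace transform of $S_\Pi(t)f$, $f\in C(M)^2$, solves the resolvent equation for (1.1) with the drift $\mathcal H$. The intensities in it are any weak limit points of the measures $\alpha_n\,dx$ and $\beta_n\,dx$.*

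By Hölder's inequality,

$$
K_n(t)\le C\|\alpha_n+\beta_n\|_{p}\int_0^t\tau^{-d/(2p)}(1+\varepsilon_n\tau^{-1/2})\,d\tau,\qquad t\le1 .
$$

So (ii) holds whenever the permeabilities are bounded in $L^p$ for some $p>d$. In particular, for fixed bounded measurable $\alpha$ and $\beta$, the limit (1.1), with the drift $\mathcal H$, is attained in the supremum norm.

### 3.2. Comparison with an impermeable membrane

Let $T_n^{\rm N}$ be the semigroup for $\alpha=\beta=0$, and let $p_n^{\rm N}$ be its kernel. Repeated reflection in $s$ turns each layer into $M\times\mathbb R$, with a divergence-form operator whose ellipticity constants do not depend on $n$. The two-sided Gaussian bounds of Aronson and the Hölder estimate of Nash hold for such operators [16, 20].

Summing over the reflected images, we obtain two facts.

- For $t\le1$ and points in the same layer, $p_n^{\rm N}$ is bounded above and below by constant multiples of $\Gamma_t$, with different values of $c$.
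- For fixed $t>0$, the functions $T_n^{\rm N}(t)g$, with $\|g\|_\infty\le1$ and $n$ arbitrary, are equicontinuous on $\overline Q$.

*Proof of Theorem 3.1.* Treat (2.1) as an inhomogeneous Neumann condition. For bounded $g$ and $\xi$ in the closed upper layer, Duhamel's formula gives

$$
T_n(t)g(\xi)=T_n^{\rm N}(t)g(\xi)-\int_0^t\int_Mp_n^{\rm N}(t-\tau,\xi,(y,0+))\,h^+\beta_n\,[T_n(\tau)g]\,dy\,d\tau. \tag{3.1}
$$

In the lower layer, $0+$ is replaced by $0-$ and $-h^+\beta_n$ by $h^-\alpha_n$. The upper Gaussian bound and a rescaling of time yield

$$
\|T_n(t)g-T_n^{\rm N}(t)g\|_\infty\le CK_n(Ct)\|g\|_\infty,\qquad t\le1. \tag{3.2}
$$

For fixed $n$ we have $K_n(t)\to0$ as $t\to0$. Hence $T_n$ is strongly continuous in $C(\overline Q)$, which proves the first assertion.

Assume (i). Given $\delta<\frac14$, there is a $t>0$ such that $\|T_n(\tau)1_+-1_+\|_\infty\le\delta$ for all $\tau\le t$ and all large $n$. Then $[T_n(\tau)1_+]\ge\frac12$. Apply (3.1) with $g=1_+$ at the points $(x,0\pm)$, and use the lower Gaussian bound. This gives $K_n(ct)\le C\delta$ for large $n$, and so (ii) holds.

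Assume (ii). Let $f\in L^2(Q)$, and let $t$ range over a compact subset of $(0,\infty)$. For small $\tau$, the functions $g_n=T_n(t-\tau)f$ are uniformly bounded, by Proposition 2.2. By (3.2), $T_n(t)f$ differs uniformly by $O(K_n(C\tau))$ from the equicontinuous family $T_n^{\rm N}(\tau)g_n$.

Thus for each $\delta>0$ there is an $r>0$ such that, for large $n$, the oscillation of $T_n(t)f$ on balls of radius $r$ in either layer is at most $\delta$. Consequently, for large $n$ and $n'$,

$$
\|T_n(t)f-T_{n'}(t)f\|_\infty\le2\delta+C(r)\,\|T_n(t)f-T_{n'}(t)f\|_2 .
$$

Theorem 2.1 now shows that the convergence in (2.5) is uniform on $\overline Q$.

For $f\in C(M)^2$, the Gaussian bound gives $\sup_n\|T_n^{\rm N}(t)f-f\|_\infty\to0$ as $t\to0$. With (3.2), this extends the convergence down to $t=0$. So (i) holds, and $S_\Pi$ is a conservative Feller semigroup.

Finally, (ii) bounds the total masses of $\alpha_n\,dx$ and $\beta_n\,dx$. Pass to a subsequence along which they converge weakly to measures $\alpha$ and $\beta$. The functions $(\lambda-A_n)^{-1}f$ converge uniformly to $u=\mathcal R_\lambda f$. Testing their equations with $\psi1_\pm$, $\psi\in C^\infty(M)$, and letting $n\to\infty$ gives

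$$
\lambda u-\Delta u-\mathcal Hu-\binom{\alpha\,[u]}{-\beta\,[u]}=f .
$$

This is the asserted resolvent equation. ∎
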